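\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathcal F}
\newcommand{\Lipzero}{\operatorname{Lip}_0}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\dist}{\operatorname{dist}}

\title[Property (K) and Baire category]{Failure of property (K) in
Lipschitz-free spaces via Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of a theorem of Kania and K{\k a}kol: if $M$ contains
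a bi-Lipschitz copy of the product of a closed set $C\subset\R$ of positive
measure with a Cantor set, then $\F(M)$ fails Kwapie\'n's property (K), and
hence embeds neither into a strongly weakly compactly generated space nor
into an $L_1$-space. The witnessing sequence is given by one formula built
from distance functions, and Baire's theorem supplies a fibre that detects
its convex blocks. Since the formula does not involve $C$, the argument also
covers Euclidean sets of positive measure without an Eggleston-type lemma.
\end{abstract}
\maketitle

\section{Introduction}

Kwapie\'n's property (K), which appears in the work of Kalton and
Pe{\l}czy\'nski \cite[Section~2]{KP}, is a weak* counterpart of Mazur's
lemma. A Banach space $X$ has it if from each weak*-null sequence in $X^*$
one can form convex blocks that tend to zero uniformly on every weakly
compact subset of $X$. It holds in $L_1[0,1]$, the Lipschitz-free space of an
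interval, and in all subspaces of strongly weakly compactly generated (SWCG)
spaces \cite{AR}. Kania and K{\k a}kol \cite[Theorem~1]{KK} recently
discovered that it is lost once the interval is multiplied by a Cantor set.
Our purpose is to give a simpler proof of their theorem.

We work over the real field and write $|C|$ for Lebesgue measure. A
\emph{Cantor space} is a metric space homeomorphic to $\{0,1\}^{\N}$.
Products carry the sum metric, which is bi-Lipschitz equivalent to the
product metric used in \cite{KK}.

\begin{maintheorem}[Kania--K{\k a}kol]\label{thm:product}
Let $C\subset\R$ be closed with $|C|>0$, and let $K$ be a metric space with a
Cantor subspace. If $C\times K$ admits a bi-Lipschitz embedding into a metric
space $M$, then
\begin{enumerate}
\item[(i)] $\F(M)$ does not have property (K);
\item[(ii)] no SWCG space and no $L_1$-space contains an isomorphic copy of
$\F(M)$;
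\item[(iii)] $\Lipzero(M)$ is not isomorphic to $\ell_\infty$.
\end{enumerate}
\end{maintheorem}

In \cite{KK}, part (iii) is stated for separable $M$, but it follows from
(ii) in general. For the square, the $L_1$ part of (ii) was known earlier
from the work of Naor and Schechtman \cite{NS}. Kania and K{\k a}kol apply
the theorem to distinguish $\F(\R^2)$ from $\F(\R\times\Z)$ and to produce a
planar example of Assouad dimension one. Those applications use only its
statement, and we do not repeat them.

We keep the strategy of \cite{KK}, which is to find a uniformly null sequence
of Lipschitz functions whose convex blocks keep oscillating on some fibre
$C\times\{t\}$. The extension from $C\times K$ to $M$ and the passage from (i)
to (ii) also follow that paper. What changes is the construction. In
\cite{KK} one integrates Rademacher functions over $C$ and pairs the
primitives with a weakly null sequence, obtained through an affine extension
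operator. One then codes $K$ by subsets of $\N$, matches the frequencies to
the gaps between cylinders, and checks the Lipschitz bound by cases. Here we
take any dense sequence $(s_i)$ in a Cantor space and put
\[
 f_m(x,t)=\psi\bigl(x,\dist(t,\{s_1,\ldots,s_m\})\bigr),
\]
where $\psi$ is the distance to a fixed countable subset of the plane. There
are no scales to choose, and the Lipschitz bound is automatic. The fibre is
found by the category argument that classically produces Liouville numbers
\cite[Chapter~2]{Oxtoby}. The distance to a finite set serves as a
coordinate-free substitute for the `least selected index' of \cite{KK}. An
earlier example in which uncountably many copies of $L_1$ destroy (K) is
Pe{\l}czy\'nski's $\ell_1$-sum of continuum many of them
\cite[Example~4.I]{FJP}.

As $f_m$ does not depend on $C$, the set $C$ may vary from fibre to fibre.
Fubini's theorem therefore replaces the Eggleston-type lemma
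\cite[Lemma~4.1]{KK} in the proof of the following result
\cite[Theorem~3]{KK}.

\begin{maintheorem}[Kania--K{\k a}kol]\label{thm:measure}
If $n\geqslant2$ and $M\subset\R^n$ satisfies $|\overline M|>0$, then
(i)--(iii) hold for $M$.
\end{maintheorem}

\section{Preliminaries}

Given a metric space $M$ with a base point, $\Lipzero(M)$ consists of the
Lipschitz functions that vanish there, normed by the Lipschitz constant. The
evaluations $\delta_p$, $p\in M$, span a dense subspace of its predual
$\F(M)$, so a bounded, pointwise null sequence in $\Lipzero(M)$ is
weak*-null. We use the following standard facts; see \cite{Weaver}.

Up to isometry, $\F(M)$ is unaffected by moving the base point or by
completing $M$. If $N\subset M$ contains the base point, then $\F(N)$ is the
closed span of $\{\delta_p:p\in N\}$ in $\F(M)$. A Lipschitz map
$\gamma\colon N\to M$, where $N$ is any metric space with base point $a$,
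induces a bounded operator $T\colon\F(N)\to\F(M)$ with
$T^*F=F\circ\gamma-F(\gamma(a))$. Finally, $\F(\R)=L_1(\R)$ under the pairing
$\langle h,u\rangle=\int h'u$.

For a weakly compact set $W\subset X$ and $F\in X^*$, put
$p_W(F)=\sup_{w\in W}|\langle F,w\rangle|$. A \emph{convex block subsequence}
of $(F_m)$ is a sequence
\begin{equation}\label{eq:blocks}
 G_k\in\operatorname{conv}\{F_m:m\in E_k\},
\end{equation}
where $E_1<E_2<\cdots$ are successive non-empty finite subsets of
$\N=\{1,2,\ldots\}$. Note that $\min E_k\geqslant k$. Thus $X$ fails (K)
exactly when there is a weak*-null sequence in $X^*$ each of whose convex
block subsequences $(G_k)$ satisfies $p_W(G_k)\not\to0$ for some $W$.

The space $X$ is SWCG if the seminorms $p_W$ induce a metrisable topology on
the unit ball of $X^*$. The following published results are needed only to
deduce (ii) and (iii) from (i).
\begin{enumerate}
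\item[(a)] Every closed subspace of an SWCG space has (K)
\cite[Corollary~2.3]{AR}.
\item[(b)] If $\mu$ is a finite measure, then $L_1(\mu)$ is SWCG \cite{SW}.
\item[(c)] Every abstract $L$-space, and in particular $\ell_\infty^*$, is
isometric to an $L_1$-space \cite{Kakutani}.
\end{enumerate}

\section{The product construction}

We begin with the weakly compact set that measures oscillation along a fibre.
The inclusion $L_1(C)\subset\F(C)$ below is known from Godard's description
of $\F(C)$ \cite[Theorem~3.2]{Godard}; we prove it directly.

\begin{lemma}\label{lem:fibre}
Let $C\subset\R$ be compact with $|C|>0$, and let $\gamma\colon C\to M$ be
Lipschitz. There is a weakly compact set $W\subset\F(M)$ such that
\[
 p_W(F)=\norm{h'}_{L_2(C)}
\]
whenever $F\in\Lipzero(M)$ and $h\colon\R\to\R$ is a Lipschitz extension of
$F\circ\gamma$.
\end{lemma}

\begin{proof}
Choose the base point of $\R$ in $C$, so that $\F(C)\subset\F(\R)=L_1(\R)$.
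If a Lipschitz function on $\R$ vanishes on $C$, then its derivative is zero
at each non-isolated point of $C$ where it exists, hence almost everywhere on
$C$. In other words, a functional that annihilates $\F(C)$ also annihilates
$L_1(C)$. By the Hahn--Banach theorem, $L_1(C)\subset\F(C)$.

The operator $T\colon\F(C)\to\F(M)$ induced by $\gamma$ satisfies
$\langle F,Tu\rangle=\int_C h'u$ for $u\in L_1(C)$. The unit ball $B$ of
$L_2(C)$ is weakly compact in $L_2(C)$, hence in $L_1(C)$. Take $W=T(B)$.
\end{proof}

For $x\in\R$ and $r\geqslant0$, define
\[
 \psi(x,r)=\inf_{n\in\N}
 \Bigl(\dist\bigl(x,\tfrac1n\Z\bigr)+\bigl|r-\tfrac1n\bigr|\Bigr).
\]
This is the distance, in the sum metric, from $(x,r)$ to the set
$\{(j/n,1/n):j\in\Z,\ n\in\N\}$, so $\psi$ is $1$-Lipschitz. Letting
$n\to\infty$ shows that $0\leqslant\psi(x,r)\leqslant r$.

\begin{lemma}\label{lem:slope}
For every $r>0$, the function $\psi(\cdot,r)$ has derivative $\pm1$ almost
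everywhere.
\end{lemma}

\begin{proof}
Fix an integer $N\geqslant1/r$. For all $x$, the $N$th term of the infimum is
at most $\frac1{2N}+r-\frac1N=r-\frac1{2N}$, while the terms with
$n\geqslant2N$ are at least $r-\frac1{2N}$. Hence $\psi(\cdot,r)$ is the
minimum of finitely many piecewise affine functions with slopes $\pm1$.
\end{proof}

Now let $K$ be a Cantor space and let $(s_i)$ be a dense sequence in $K$. For
$x\in\R$ and $t\in K$, put
\[
 \rho_m(t)=\dist(t,\{s_1,\ldots,s_m\}),\qquad
 f_m(x,t)=\psi(x,\rho_m(t)).
\]
The functions $\rho_m$ are $1$-Lipschitz and decrease to zero, uniformly by
compactness. Consequently, each $f_m$ is $1$-Lipschitz on $\R\times K$,
vanishes on $\R\times\{s_1\}$, and satisfies
\begin{equation}\label{eq:small}
 0\leqslant f_m\leqslant\varepsilon_m,\qquad
 \text{where }\varepsilon_m=\max_K\rho_m\longrightarrow0.
\end{equation}

\begin{lemma}\label{lem:baire}
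Given integers $n_k\geqslant k$, there is $t\in K$ such that
\[
 \rho_k(t)=\rho_{k+1}(t)=\cdots=\rho_{n_k}(t)>0
 \qquad\text{for infinitely many }k.
\]
\end{lemma}

\begin{proof}
Let $U_k$ be the interior of $\{t:\rho_k(t)=\rho_{n_k}(t)\}$. If
$i\leqslant k$, then both $\rho_k$ and $\rho_{n_k}$ equal the distance to
$s_i$ near $s_i$, so $s_i\in U_k$. Since $K$ has no isolated points, the open
sets
\[
 \Bigl(\,\bigcup_{k\geqslant j}U_k\Bigr)\setminus\{s_j\}\qquad(j\in\N)
\]
are therefore dense. By Baire's theorem they have a common point $t$. It lies
in infinitely many $U_k$ and differs from every $s_j$, so the sequence
$(\rho_m(t))$ is positive and non-increasing with
$\rho_k(t)=\rho_{n_k}(t)$ infinitely often.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Shrinking $C$ and $K$, we may assume that $C$ is compact and $K$ is a Cantor
space. We shall use only the following property of $Q=C\times K$:
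\begin{equation}\label{eq:sections}
 \begin{gathered}
 Q\subset\R\times K\text{ is compact, and for every }t\in K\\
 \text{the section }Q_t=\{x:(x,t)\in Q\}\text{ has positive measure.}
 \end{gathered}
\end{equation}
Let $\Phi\colon Q\to M$ be a bi-Lipschitz embedding, let $L$ be the Lipschitz
constant of $\Phi^{-1}$, and choose the base point of $M$ in
$\Phi(Q_{s_1}\times\{s_1\})$.

(i) The truncated McShane extension
\[
 F_m(p)=\min\Bigl\{\varepsilon_m,\
 \inf_{q\in Q}\bigl(f_m(q)+L\,d_M(p,\Phi(q))\bigr)\Bigr\}
 \qquad(p\in M)
\]
is $L$-Lipschitz, takes values in $[0,\varepsilon_m]$, and satisfies
$F_m\circ\Phi=f_m$ on $Q$. By \eqref{eq:small}, $(F_m)$ is weak*-null in
$\Lipzero(M)$.

Let $(G_k)$ be a convex block subsequence as in \eqref{eq:blocks}, and take
$t$ from Lemma~\ref{lem:baire} with $n_k=\max E_k$. Since
$E_k\subset[k,n_k]$, for infinitely many $k$ the functions $f_m(\cdot,t)$,
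$m\in E_k$, all coincide with $\psi(\cdot,\rho_k(t))$. For these $k$,
\[
 G_k(\Phi(x,t))=\psi(x,\rho_k(t))\qquad(x\in Q_t).
\]
Let $W$ be the set given by Lemma~\ref{lem:fibre} for
$\Phi(\cdot,t)\colon Q_t\to M$. As $\rho_k(t)>0$, Lemma~\ref{lem:slope} gives
$p_W(G_k)=|Q_t|^{1/2}>0$ for infinitely many $k$. Hence $\F(M)$ fails (K).

(ii) By (i), applied to $\Phi(Q)$ in place of $M$, the separable subspace
$X=\F(\Phi(Q))$ of $\F(M)$ fails (K). By (a), it does not embed into an SWCG
space. A separable subspace of an $L_1$-space is supported on a
$\sigma$-finite set, so a change of density embeds it into $L_1$ of a finite
measure. By (b), $X$ therefore embeds into no $L_1$-space either.

(iii) If $\Lipzero(M)$ were isomorphic to $\ell_\infty$, then
$\F(M)\subset\Lipzero(M)^*$ would embed into $\ell_\infty^*$, contrary to (c)
and (ii).
\end{proof}

\section{Positive-measure Euclidean sets}

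\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Since $\F(M)=\F(\overline M)$, we may suppose that $M$ is closed. Choose a
compact set $A\subset M\subset\R\times\R^{n-1}$ with $|A|>0$. By Fubini's
theorem, the set $\{t\in\R^{n-1}:|A_t|>0\}$ has positive measure. It thus
contains an uncountable compact set, and hence a Cantor space $K$. Then
$Q=A\cap(\R\times K)$ satisfies \eqref{eq:sections}, and the proof of
Theorem~\ref{thm:product} applies to the inclusion $\Phi\colon Q\to M$.
\end{proof}

\section{Further questions}

Our argument is qualitative, and it does not address the two questions posed
at the end of \cite{KK}. Like the original proof, it excludes embeddings into
SWCG spaces by way of (K). For general Banach spaces this is not the only
obstruction: $\ell_2(\ell_1)$ has (K) but embeds into no SWCG space (see the
end of \cite[Section~2]{AR}).

\begin{question}
Suppose that $M$ is compact and $\F(M)$ has (K). Does $\F(M)$ embed into an
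SWCG space?
\end{question}

\section*{Use of artificial intelligence}

This note, including its proofs, was written by an AI system (Claude,
Anthropic).

\end{document}
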